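\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\plprod}{\textnormal{pL}\mu^{\odot}}
\newcommand{\plgame}{\textnormal{pL}\mu^{\boxplus}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dlog}{dlog}
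\DeclareMathOperator{\trunc}{trunc}
\DeclareMathOperator{\lfp}{lfp}
\DeclareMathOperator{\gfp}{gfp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A Functionally Complete Probabilistic Modal $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probabilistic modal $\mu$-calculi take their truth values in $[0,1]$, and their expressive power depends on a choice of connectives. Minimum and maximum have been supplemented by products, truncated sums, thresholds and values of matrix games. All of these are monotone and semialgebraic. It has not been known whether finitely many such connectives generate all the others.

We show that they do. We add to Mio's probabilistic $\mu$-calculus with independent product a single connective, the value of a $2\times2$ zero-sum game. The modality-free formulas of the resulting logic denote \emph{exactly} the monotone functions $[0,1]^n\to[0,1]$ that are first-order definable in the ordered field of reals. The new connective cannot be omitted. The proof works at non-standard points and rests on a positivity theorem for logarithmic differentials.

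As an application, the probability of any monadic second-order property of the tree generated by a branching process is defined by one formula, uniformly in the process. We also show that the truncated sum is already definable from product, coproduct and fixed points, so that Mio's calculus encodes the whole of PCTL.
\end{abstract}

\maketitle

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} adds least and greatest fixed points to propositional modal logic. It involves no choice of connectives. A connective in the scope of a fixed point has to be monotone, and every monotone Boolean function is a combination of $\wedge$, $\vee$ and the constants.

For probabilistic systems there is a choice to make. In the probabilistic modal $\mu$-calculus pL$\mu$ \cite{HK,MM}, a formula has at each state a value in $[0,1]$, the modalities take expectations, and $\wedge$ and $\vee$ are read as minimum and maximum. Mio \cite{Mio} added the \emph{product} $x\cdot y$ and the \emph{coproduct} $x\odot y=x+y-xy$. He gave the resulting logic $\plprod$ a game semantics in which a play may split into independent subplays, and showed that it contains the qualitative fragment of PCTL \cite{BA}. He did not expect it to contain full PCTL, and for that purpose he added the truncated sum and its dual \cite{MioThesis}. The {\L}ukasiewicz $\mu$-calculus of Mio and Simpson \cite{MS} keeps the sums and drops the products. The calculus of de Alfaro and Majumdar \cite{AM} uses the values of matrix games.

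Each of these logics contains what some application needed. If one of them is to play the role that Kozen's calculus plays for transition systems, one would like to know that the sequence of extensions comes to an end. There is a natural limit to aim for. All the connectives above are \emph{monotone}, which is why the fixed points exist. They are also \emph{semialgebraic}, that is, first-order definable in $(\R,+,\cdot,<)$, which is why model checking of finite systems is decidable. The question is whether all functions with these two properties can be obtained from finitely many.

Our main result is that $\plprod$ falls short of this limit by one connective. Let
\[
\boxplus(x_{11},x_{12},x_{21},x_{22})=\max_{r\in[0,1]}\ \min_{j\in\{1,2\}}\ \big(r\,x_{1j}+(1-r)\,x_{2j}\big)
\]
be the value of the game in which two players simultaneously choose one bit each, and let $\plgame$ be $\plprod$ extended with $\boxplus$. We prove the following (Theorem \ref{main}).
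\begin{quote}
\emph{A function $[0,1]^n\to[0,1]$ is denoted by a modality-free formula of $\plgame$ if and only if it is monotone and semialgebraic over $\Q$.}
\end{quote}
No continuity or non-degeneracy is assumed, and the representation is exact. For example, the value of an $m\times m$ matrix game is a nested fixed point of products, coproducts and $2\times2$ games. Every extension of pL$\mu$ by monotone connectives that are semialgebraic over $\Q$ translates into $\plgame$, connective by connective. We also prove that $\boxplus$ is not definable from the connectives of $\plprod$, even with real constants (Theorem \ref{necessary}).

The following identity shows how much can be hidden in a fixed point:
\[
\min(1,x+y)=x\odot y\odot\mu U.\big((x\odot U)\cdot(y\odot U)\big).
\]
It is the first step of our proof. It also implies that $\plprod$ does encode full PCTL, contrary to the expectation in \cite{Mio}.

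The main theorem has a consequence for temporal properties. On binary trees, the modal $\mu$-calculus expresses every property definable in monadic second-order logic (MSO) \cite{Rabin,AN}. We show that $\plgame$ expresses the \emph{probability} of every such property, with one formula that serves for all countable branching processes (Theorem \ref{mso}). This builds on the method by which Niwi\'nski, Parys and Skrzypczak \cite{NPS} computed the measure of a regular tree language.

The representation theorems known to us are of three kinds. The first concerns piecewise linear functions. It includes McNaughton's theorem \cite{McN} and the representations of semilinear monotone operators and tropically convex sets by stochastic games \cite{BM,AGS}. Mio and Simpson ask whether their terms denote all monotone piecewise linear functions \cite[Question 2.8]{MS}; our two theorems settle the corresponding question in the presence of multiplication. The second kind reaches algebraic functions but uses negation and division, as in the fixed-point logic of Spada \cite{Spada}, and these operations cannot be applied to the recursion variables of a modal $\mu$-calculus. The third kind represents arbitrary monotone operators that commute with translations, but uses games with infinitely many actions \cite{Kol}. For single numbers, as opposed to functions, Asadi and Chatterjee \cite{AC} show that finite recursive games attain every real algebraic value.

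The difficulty is that no intermediate quantity may decrease when an input increases, while the partial derivatives of the target function may vanish or blow up along complicated sets. We deal with all these degenerations at once by working at a point of a non-Archimedean real closed field. A separation argument reduces the theorem to finding, at a generic point of a hypersurface with positive normal, a definable equation for that hypersurface. This is done by induction on the dimension. Hypersurfaces of lower dimension supply new coordinates in which, on a logarithmic scale, all entries of the normal are comparable. In those coordinates the equation is a linear form with positive coefficients plus a correction, and the correction can be computed from the curvature of $\boxplus$.

Section \ref{background} collects the background. Section \ref{logic} defines the logic and states the main results. Section \ref{shapley} introduces the terms used in the proof, and Section \ref{tame} shows how they compute small corrections. Section \ref{logdiff} proves the positivity theorem for logarithmic differentials, and Section \ref{local} deduces the local result. Section \ref{proof} proves the main theorem and Section \ref{lower} its sharpness. Section \ref{trees} treats MSO, and Section \ref{conclusions} lists open questions.

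\section{Mathematical Background}\label{background}

\begin{defi}
A \emph{probabilistic labeled transition system} (PLTS) consists of a countable set $P$ of states and, for each state $p$ and label $a$, a countable set of probability distributions $\pi$ on $P$. We write $p\xrightarrow{a}\pi$.
\end{defi}

A set or function is \emph{semialgebraic} if it is first-order definable in the ordered field $\R$ with parameters, and \emph{semialgebraic over $\Q$} if no parameters are needed. A \emph{Nash} function is a smooth semialgebraic function on an open set. Tuples are ordered coordinatewise, $e_i$ is the $i$-th unit vector, and $\one=(1,\dots,1)$.

The letters $K_0$, $K$ and $L$ always denote real closed fields containing $\R$. An element is \emph{finite} if its absolute value is bounded by a real number. We write $\OO$ for the ring of finite elements, $\mm$ for its ideal of infinitesimals, and $\st\colon\OO\to\R$ for the standard part. We put
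\[
u\lesssim w\ \text{ if }u\in\OO w,\qquad u\ll w\ \text{ if }u\in\mm w,\qquad u\asymp w\ \text{ if }u\lesssim w\lesssim u .
\]
The valuation with ring $\OO$ is denoted by $\ord$. Its value group is a $\Q$-vector space whose dimension is at most the transcendence degree over $\R$.

A \emph{point} is a tuple of finite elements. We write $K\gen{a}$ for the real closure of $K(a)$. Semialgebraic functions extend to every $L$, and $\R\gen{a}$ is the set of their values at $a$. The \emph{type} of $a$ is the collection of semialgebraic sets containing it. Types form a compact space in which semialgebraic sets are clopen.

\begin{thm}[see \cite{BCR,EP}]\label{standard}\
\begin{enumerate}
\item Real closed fields have quantifier elimination. Hence they are model complete and have amalgamation, and the type of an element over $K$ is determined by its position relative to the elements of $K$.
\item Over any real closed field, a semialgebraic function is Nash on the open cells of a suitable decomposition. Nash functions on an open cube that agree near one point agree everywhere.
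\item The ring of real Nash germs at $0\in\R^k$ is the Henselization of the local ring of $\R[X_1,\dots,X_k]$ at $0$. It is Noetherian, and the $X_i$ generate its maximal ideal.
\item Every $K$ is Henselian for $\ord$. A Henselian valued field with residue field $\R$ and divisible value group is real closed.
\end{enumerate}
\end{thm}

We write $\Omega_{L/K}$ for the $L$-vector space of K\"ahler differentials. A tuple $x$ is algebraically independent over $K$ (briefly, \emph{independent}) if and only if the $\dd x_i$ are linearly independent. In that case every $u\in K\gen{x}$ has partial derivatives, given by $\dd u=\sum\partial_iu\,\dd x_i$. They are the derivatives at $x$ of any function, semialgebraic over $K$, whose value at $x$ is $u$. Moreover $\partial_iu=0$ if and only if $u\in K\gen{x_j:j\ne i}$.

We need two lemmas of a familiar kind. The first reduces algebraic functions to polynomials.

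\begin{lem}\label{radicals}
Let $K=K_0\gen{x}$. Call $\rho\in K$ a \emph{radical} if $\rho>0$ and $\rho^k\in K_0(x)$ for some $k\ge1$. Every nonzero $u\in K$ satisfies $u\asymp\rho$ for some radical $\rho$. Every finite $u\in K$ has the form $U(\rho_1,\dots,\rho_k)$, where the $\rho_j$ are infinitesimal radicals and $U$ is a real Nash germ at $0$.
\end{lem}

\begin{proof}
Consider the fields $F$ between $K_0(x)$ and $K$ in which each element $u$ is a finite sum of terms $\pm\rho$, with $\rho\in F$ a radical and $\rho\lesssim u$. The field $K_0(x)$ is one of them. Let $F$ be a maximal one.

Suppose that $F$ has a smaller value group than $K$. The quotient is a torsion group, so there are a prime $p$ and a value $\gamma\notin\ord F^\times$ with $p\gamma\in\ord F^\times$. Then $p\gamma$ is the order of a radical in $F$, whose $p$-th root $\rho$ is again a radical. The nonzero summands of $\sum_{j<p}f_j\rho^j$, for $f_j\in F$, have distinct orders. So $F(\rho)$ contradicts maximality. This proves the first claim, and $K$ is the Henselization of $F$ by Theorem \ref{standard}(4).

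The elements $U(\rho_1,\dots,\rho_k)$ form a local subring of $\OO\cap K$, which is Henselian by the implicit function theorem. It contains every finite radical, since a radical $\asymp1$ equals $(c\pm\rho)^{1/k}$ with $c>0$ real and $\rho$ zero or an infinitesimal radical. So it contains $\OO\cap F$, and hence its Henselization $\OO\cap K$.
\end{proof}

The second lemma finds a nearby hypersurface of bounded slope among the zeros of derivatives, as is done in Lipschitz stratification \cite{Par}. Let $x\in L^m$ be independent over $K_0$, let $\omega\in L^m$ have positive entries, and let $\Delta\in K_0[X]$ be nonconstant. Put $\Delta_\alpha=\partial^\alpha\Delta/\alpha!$. The \emph{radius} $r_\omega(\Delta)$ is the largest $r\in L$ such that $|\Delta_\alpha(x)|\,r^{|\alpha|}\le|\Delta(x)|\,\omega^\alpha$ for all multi-indices $\alpha$.

\begin{lem}\label{divisor}
There is a nonzero $q\in\R^m$ with the following property. For each $j$ with $q_j\neq0$ there is $\theta\in K_0\gen{x_i:i\ne j}$ such that $t=x_j-\theta$ satisfies $\omega_jt\lesssim r_\omega(\Delta)$, and each $\omega_j\partial_it/\omega_i$ is finite with standard part $q_i/q_j$.
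\end{lem}

\begin{proof}
Let $r=r_\omega(\Delta)$ and $p(V)=\Delta\big((x_i+rV_i/\omega_i)_i\big)/\Delta(x)$. This polynomial has finite coefficients and a nonconstant standard part. Hence some derivative $\partial^\beta p$ has standard part $q_0+\sum q_iV_i$ with $q\ne0$. If $q_j\ne0$, then $\partial^\beta p(Te_j)$ changes sign between two real numbers, so it has a finite root $T$. Then $\theta=x_j+rT/\omega_j$ is a simple root of $\partial^\beta\Delta$ in the $j$-th variable, the others being fixed at $x_i$. Implicit differentiation gives
$\omega_j\partial_it/\omega_i=\partial_i\partial^\beta p(Te_j)/\partial_j\partial^\beta p(Te_j)$.
\end{proof}

\section{The logic $\plgame$}\label{logic}

Formulas are generated by the grammar
\begin{align*}
F::={}&X\mid F\wedge F\mid F\vee F\mid F\cdot F\mid F\odot F\mid\boxplus(F,F,F,F)\\
&\mid\gen{a}F\mid[a]F\mid\mu X.F\mid\nu X.F .
\end{align*}
Given a PLTS and values for the free variables, a formula denotes a function $\sem{F}\colon P\to[0,1]$. The connectives act pointwise. The values of $\gen{a}F$ and $[a]F$ at $p$ are the supremum and the infimum of $\sum_q\pi(q)\sem{F}(q)$ over all $p\xrightarrow{a}\pi$. The binders denote least and greatest fixed points. The formulas without $\boxplus$ form the logic $\plprod$ of \cite{Mio}.

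\begin{defi}
A \emph{term} is a formula without modalities. A term with $n$ free variables acts at each state as one and the same function $[0,1]^n\to[0,1]$, which it is said to \emph{denote}. A \emph{term with constants} may also contain real numbers from $[0,1]$.
\end{defi}

We regard $\boxplus$ as a function on $\R^4$. Equalizing the two columns gives
\begin{align}
\boxplus(b+\alpha,\,b,\,b,\,b+\beta)&=b+\frac{\alpha\beta}{\alpha+\beta}&&\text{if }\alpha\beta>0,\label{harmonic}\\
\boxplus(u,\,u+v+w,\,0,\,v)&=\frac{uv}{|w|}&&\text{if }u,v\ge0>w\text{ and }u+v\le|w|.\label{division}
\end{align}
Let $\trunc(z)=\max(0,\min(1,z))$, $x\oplus y=\trunc(x+y)$ and $x\otimes y=\trunc(x+y-1)$.

\begin{lem}\label{sum}
The operations $\oplus$ and $\otimes$ are denoted by terms of $\plprod$:
\[
x\oplus y=x\odot y\odot\mu U.\big((x\odot U)\cdot(y\odot U)\big),\quad
x\otimes y=x\cdot y\cdot\nu U.\big((x\cdot U)\odot(y\cdot U)\big).
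\]
\end{lem}

\begin{proof}
Put $\alpha=1-x$, $\beta=1-y$ and $V=1-U$. The first fixed-point equation becomes $\alpha\beta V^2=(\alpha+\beta-1)V$. The first term has value $1-\alpha\beta V$, where $V$ is the greatest solution in $[0,1]$. If $x+y\ge1$, the equation forces $\alpha\beta V=0$. Otherwise $V=(\alpha+\beta-1)/\alpha\beta$, which is at most $1$ because $\alpha\beta-(\alpha+\beta-1)=xy$, and the value is $x+y$. The second identity is the De Morgan dual of the first.
\end{proof}

\begin{cor}
For each rational $r\in[0,1]$, the characteristic functions of $x>r$ and $x\ge r$ are denoted by terms of $\plprod$. Hence $\plprod$ encodes \textnormal{PCTL}.
\end{cor}

\begin{proof}
We have $0=\mu X.X$ and $1=\nu X.X$. For $z\in\R$ and $x\in[0,1]$, a standard identity \cite{CDM} gives $\trunc(z+x)=(\trunc(z)\oplus x)\otimes\trunc(z+1)$. So $\trunc(nx-k)$ is denoted by a term, for all integers $n\ge0$ and $k$. The tests $x>k/n$ and $x\ge k/n$ are $\mu X.(\trunc(nx-k)\odot X)$ and $\nu X.(\trunc(nx-k+1)\cdot X)$. The encoding of PCTL in \cite{MioThesis,MS} needs only these tests and the operators of pL$\mu$.
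\end{proof}

\begin{lem}\label{constants}\
\begin{enumerate}
\item If all $q_i\ge0$, then $\trunc(c+\sum q_ix_i)$ is denoted by a term with constants. The constants are rational if $c$ and the $q_i$ are.
\item Every algebraic number in $[0,1]$ is denoted by a closed term.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a large integer $M$, form $\bigoplus_i(q_i/M)\cdot x_i$, add $c/M$ by means of $\oplus$ or $\otimes$, and take the $\oplus$-sum of $M$ copies.

(2) We have $\frac12=\boxplus(1,0,0,1)$ and $1/(2^k-1)=\mu X.(2^{-k}\oplus2^{-k}\cdot X)$. Products and sums then give all rationals. Let $\alpha\in(0,1)$ be algebraic. Choose $p\in\Q[z]$ and rationals $l<\alpha<u$ in $[0,1]$ with $p(\alpha)=0$ and $p>0$ on $[l,\alpha)$. For a large integer $M$, the polynomial $Mz+p(z)$ is a constant plus a nonnegative combination of the polynomials $z^k$ and $z^{k-2}(z\odot z)=2z^{k-1}-z^k$, as one sees by removing leading terms. So $h(z)=\trunc(z+p(z)/M)$ is denoted by a term, and $\alpha=\mu Z.\,l\vee(u\wedge h(Z))$.
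\end{proof}

We can now state the main results.

\begin{thm}[Functional completeness]\label{main}
A function $f\colon[0,1]^n\to[0,1]$ is denoted by a term of $\plgame$ if and only if it is monotone and semialgebraic over $\Q$. It is denoted by a term with constants if and only if it is monotone and semialgebraic.
\end{thm}

A term for $f$ can be computed from a parameter-free definition of $f$, by enumerating terms and using Tarski's decision procedure.

\begin{thm}\label{necessary}
No term of $\plprod$ with constants denotes $\boxplus$.
\end{thm}

\begin{rem}
The logic inherits a game semantics. Extend a PLTS by states $p_1$, $p_2$ and $(p,r)$, for each state $p$ and rational $r\in[0,1]$. Using new labels, let $p$ have a $c$-transition to each $(p,r)$, let $(p,r)$ have an $e$-transition that reaches $p_1$ with probability $r$ and $p_2$ otherwise, and let $p_i$ have an $i$-transition to $p$. At the old states, $\boxplus(F_{11},F_{12},F_{21},F_{22})$ has the same value as
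\[
\gen{c}\textstyle\bigwedge_{j}\gen{e}\big(\gen{1}F_{1j}\vee\gen{2}F_{2j}\big).
\]
So Player 1 announces a bias, Player 2 picks a column, and Nature draws the row. The equivalence of game and denotational semantics in \cite{Mio} applies to the translated formula. By \cite{GMMS} it holds without Martin's Axiom.
\end{rem}

\section{Shapley terms and their values}\label{shapley}

A term cannot compute $x-y$, but it can compute $y+\eta(x-y)$ for small $\eta>0$. We shall compute with such offsets from a common base, and so we need operations that commute with translations.

\begin{defi}
Let $\Sh$ be the least class of functions $\R^n\to\R$, $n\geq1$, that contains the projections, $\boxplus$, the maps $x+c$ for $c\in\R$ and $\lambda x+(1-\lambda)y$ for $\lambda\in[0,1]$, is closed under composition, and contains with each $S(x,z)$ the following functions of $(x,l,u)$:
\[
\lfp\big(z\mapsto\max(l,\min(u,S(x,z)))\big),\qquad\gfp\big(z\mapsto\min(l,\max(u,S(x,z)))\big).
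\]
Let $\NN$ be the class of functions $x\mapsto\kappa S(x,0)$, with $S\in\Sh$ and $\kappa>0$ real. For a point $a$, let $C(a)=\{N(a):N\in\NN\}$.
\end{defi}

Note that $\max$ and $\min$ are instances of $\boxplus$. Every $S\in\Sh$ is monotone and semialgebraic and satisfies $S(x+c\one)=S(x)+c$. Hence it is Lipschitz. For real $\eta\ne0$, the function
\[
S^\eta(x)=\eta S(x/\eta)
\]
is in $\Sh$, by induction on $S$. For $\eta<0$ the two fixed-point rules are exchanged, and $\boxplus$ is transposed by the minimax theorem.

The class $\NN$ contains $\Sh$, the constants and the linear forms with nonnegative coefficients, and it is closed under $N\mapsto-N(-\,\cdot\,)$. It is also closed under composition. Indeed $\kappa$ can be increased at will by averaging $S$ with its last argument, and $S(\kappa u,0)=\kappa S^{1/\kappa}(u,0)$.

Thus $C(a)\subseteq\OO$ is a convex cone over $\R$ that contains $\R$ and the coordinates of $a$ and is closed under $\NN$. Since $C(-a)=-C(a)$, each closure property of $C(a)$ has a \emph{dual}, with all signs reversed.

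\begin{lem}\label{values}
Let $a$ be a point in $L$.
\begin{enumerate}
\item If $u,v,w\in C(a)$, $u,v\ge0>w$ and $u,v\lesssim w$, then $uv/|w|\in C(a)$. In particular the nonnegative elements of $C(a)$ are closed under products.
\item Let $N\in\NN$, let $b$ be a tuple from $C(a)$, and let $z\in\OO$. If $N(b-z\one)=0$ and $N(b-z'\one)>0$ for all $z'<z$, then $z\in C(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Multiply $u$ and $v$ by a small positive real and apply \eqref{division}. For products take $w=-1$.

(2) If $N=\kappa S(\,\cdot\,,0)$, then $S(b,z')=z'+N(b-z'\one)/\kappa$. Choose reals $l<z<u$. Then $z$ is the least fixed point of $z'\mapsto\max(l,\min(u,S(b,z')))$.
\end{proof}

\section{Tame expressions}\label{tame}

In this section we show that certain non-monotone computations can be carried out in $C(a)$, provided that their result is added to a suitable base. We then show that many elements arise from such computations.

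\begin{defi}
Let $w\in L^k$. The pairs $(\delta,\ell)\in L\times\R^k$ that are \emph{tame over $w$} form the least real vector space that contains the pairs $(w_j,e_j)$ and is closed under the following rule. Suppose that $(\delta_i,\ell^i)$ are tame for $0\le i\le m$, with $\delta_0>0$ and all $\delta_i\lesssim\delta_0$. Let $U$ be a real Nash germ at $(\st(\delta_i/\delta_0))_{i\ge1}$, and put $G(X)=X_0\,U(X_1/X_0,\dots,X_m/X_0)$. Then
\[
\Big(G(\delta),\ \sum_i\st(\partial_iG(\delta))\,\ell^i\Big)
\]
is tame. When $(\delta,\ell)$ is tame we say that $\delta$ is tame with \emph{linear part} $\ell$.
\end{defi}

An element that is tame over tame elements is tame. If $B>0$ and $(\delta,\ell)$ is tame over $w$, then $(B\delta,\ell)$ is tame over $Bw$. By Euler's identity and the chain rule, for each tame pair there are $\tilde\ell_j\in\OO$ with
\begin{equation}\label{euler}
\st\tilde\ell_j=\ell_j,\qquad\delta=\sum\tilde\ell_jw_j,\qquad\dd\delta=\sum\tilde\ell_j\,\dd w_j .
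\end{equation}

\begin{defi}
Fix a point $a$ and a \emph{base} $b\in C(a)$. An element $\delta$ is \emph{controlled} if $b\pm\eta\delta\in C(a)$ for some real $\eta>0$. It is \emph{negligible} if this holds for every real $\eta$. We write $\delta\equiv\delta'$ if $\delta-\delta'$ is negligible.
\end{defi}

By convexity, the controlled elements form a real vector space, and so do the negligible ones. If $b=\sum w_j$ with all $w_j\in C(a)$, then each $w_j$ is controlled.

\begin{prop}\label{calculus}
If all $w_j$ are controlled and $(\delta,\ell)$ is tame over $w$, then $\delta\equiv\sum\ell_jw_j$. In particular $\delta$ is controlled.
\end{prop}

\begin{proof}
Let $\delta_0>0$ be controlled. Put $A=\{u\in\OO:\delta_0u\text{ is controlled}\}$ and $\mathfrak a=A\cap\mm$, so that $A=\R+\mathfrak a$.

\emph{Step 1: $\delta_0uu'$ is negligible for $u,u'\in\mathfrak a$.} By polarization we may assume $u=u'$. Choose a real $\eta_0>0$ such that $b+\eta\delta_0+\eta'\delta_0u\in C(a)$ whenever $|\eta|,|\eta'|\le\eta_0$. Let $\kappa\ge1$ be real and $\eta=\pm\eta_0/\kappa$. Equation \eqref{harmonic}, with $\alpha=\eta\delta_0(1+\kappa u)$ and $\beta=\eta\delta_0(1-\kappa u)$, gives
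\[
b+\tfrac12\eta\delta_0(1-\kappa^2u^2)\in C(a).
\]
Averaging with $b-\frac12\eta\delta_0$ gives $b\mp\frac18\eta_0\kappa\,\delta_0u^2\in C(a)$. As $\kappa$ is arbitrary, the claim follows. In particular $A$ is a ring.

\emph{Step 2: if $z\in\mm$ and $z=\sum_{i=0}^kc_iz^i$, with all $c_i\in A$ and $c_0,c_1\in\mathfrak a$, then $z\in A$.} Choose a real $\eta_1>0$ such that the $J=2k+4$ elements $b\pm\eta_1\delta_0$ and $b\pm\eta_1\delta_0c_i$ lie in $C(a)$, and let $v$ be the tuple of these elements. For a small real $\eta>0$ put
\[
\zeta=\eta\delta_0z,\qquad a'=v-(b+\zeta)\one,\qquad b'=\sum_ja'_j=-J\zeta .
\]
The elements $\delta_0$, $\delta_0c_i$ and $\delta_0z$ are linear combinations of the $a'_j$. So they are controlled for the point $a'$ and the base $b'$. Step 1, applied there, shows that $\delta_0(z-c_0)=\delta_0z(c_1+c_2z+\cdots)$ is negligible. Hence $b'+\delta_0(z-c_0)\in C(a')$. Also $b'/2\eta_1+\delta_0c_0\in C(a')$, because $2\eta_1\delta_0c_0$ is a difference of two coordinates of $a'$. Adding these gives
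\[
\Big(1+\frac1{2\eta_1}-\frac1{J\eta}\Big)\,b'\in C(a').
\]
For small $\eta$ the coefficient is negative, so $-b'=N_1(a')$ for some $N_1\in\NN$. Lemma \ref{values}(2), applied to $N_1(x)+\sum x_j$ and the tuple $v$, gives $b+\eta\delta_0z\in C(a)$. The same argument applies to $-z$.

\emph{Step 3.} Step 2 with $k=1$ and $c_0=c_1$ shows that $1-c_0$ is invertible in $A$. So $A$ is local, and Step 2 says that it is Henselian. By Theorem \ref{standard}(3), $A$ is closed under real Nash germs. A germ at $0$ that vanishes to second order has the form $\sum X_iX_jU_{ij}(X)$. So for $u_i\in A$, with standard parts $\bar u_i$, and a Nash germ $U$ at $\bar u$, Step 1 gives
\[
\delta_0U(u)\equiv\delta_0U(\bar u)+\sum_i\partial_iU(\bar u)\,(\delta_0u_i-\bar u_i\delta_0).
\]
In the notation of the rule for tame pairs, this reads $G(\delta)\equiv\sum\st(\partial_iG(\delta))\,\delta_i$. The proposition follows by induction on tame pairs.
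\end{proof}

\begin{cor}\label{powers}
If $t\in C(a)$ is a positive infinitesimal and $q>2$ is rational, then $t^q\in C(a)$.
\end{cor}

\begin{proof}
Write $q-1=M/M'$ with positive integers $M,M'$. By \eqref{division} with $w=-2$, and its dual, some $N\in\NN$ agrees with $\max(u,0)^M-\max(-v,0)^{M'}$ on $[-1,1]^2$. By Lemma \ref{values}(2) for the tuple $(t,0)$, the solution $z\in(0,t)$ of $z=(t-z)^{q-1}$ is in $C(a)$.

As $z\ll t$, the element $\delta=t(1-z/t)^{1-q}$ is tame over $(t,z)$, with linear part $(1,q-1)$. Proposition \ref{calculus} with base $t+z$ gives $\delta-(q-2)z\in C(a)$. Hence $\delta\in C(a)$, and $t^q=z\delta\in C(a)$.
\end{proof}

The next proposition is purely algebraic. Its last step uses a finiteness argument of Denef and van den Dries \cite{DD}.

\begin{prop}\label{expansion}
Let $y_1,\dots,y_s\in L$ be positive elements whose orders form a basis of the value group of $L$, and let $K_0=\R\gen{y}$. Call the products of rational powers of the $y_i$ \emph{monomials}. Let $x=(x_1,\dots,x_p)$ be a point in $L$, independent over $K_0$. Suppose that $u\in K_0\gen{x}$ is \emph{Lipschitz}, meaning that $u$ and all $\partial_iu$ are finite. Then $u$ is tame over $(1,x,m)$ for some finite tuple $m$ of infinitesimal monomials.
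\end{prop}

\begin{proof}
We use induction on $p$. Distinct monomials have distinct orders. So a nonzero real polynomial in $y$ is its largest term times $1+\sum c_im_i$, with real $c_i$ and infinitesimal monomials $m_i$. For $p=0$, Lemma \ref{radicals} therefore expresses $u$ as a Nash germ evaluated at infinitesimal monomials, and we are done. Let $p\ge1$.

\emph{Step 1: a nearby point of lower dimension.} By Lemma \ref{radicals}, $u=U(\rho)$ and $\partial_iu=U_i(\rho)$ for one tuple $\rho$ of infinitesimal radicals. These are products of rational powers of $|\Delta(x)|$, for $\Delta$ in a finite subset of $K_0[X]$. We add $X_1$ to that set. Take all weights equal to $1$, and let $r$ be the monomial of the same order as the least radius of a nonconstant $\Delta$ in the set. Then $r\lesssim1$.

By Lemma \ref{divisor}, after renumbering, there is a Lipschitz $\theta\in K_0\gen{x'}$, where $x'=(x_1,\dots,x_{p-1})$, such that $t=x_p-\theta\lesssim r$. Some real multiple of a monomial differs from $t$ by an element $\ll t$. Adding it to $\theta$, we may assume $t\ll r$. Put $x^\circ=(x',\theta)$.

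\emph{Step 2: estimates.} Let $W\subseteq L^p$ be the open cube of radius $2|t|$ around $x$. On $W$ each ratio $\Delta(X)/\Delta(x)$ has standard part $1$. So the radicals define infinitesimal Nash functions $\rho(X)$ on $W$, and the functions
\[
c_{\Delta,\alpha}(X)=r^{|\alpha|}\Delta_\alpha(X)/\Delta(X)
\]
are finite, with constant standard parts. Call a function on $W$ \emph{regular} if it is a real Nash germ evaluated at these functions and at $\rho(X)$. Regular functions are finite. They are closed under each $r\partial_i$, because $r\partial_i\Delta/\Delta=c_{\Delta,e_i}$ and
\[
r\partial_ic_{\Delta,\alpha}=(\alpha_i+1)c_{\Delta,\alpha+e_i}-c_{\Delta,\alpha}c_{\Delta,e_i}.
\]
Put $u(X)=U(\rho(X))$. The identity $\partial_iu(X)=U_i(\rho(X))$ is defined over $K_0$ and holds at the independent point $x$. So it holds near $x$, and hence on $W$. It follows that
\begin{equation}\label{cauchy}
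\partial^\alpha u(x^\circ)\lesssim r^{1-|\alpha|}\qquad\text{for }|\alpha|\ge1 .
\end{equation}
Let $v_j=r^j\partial_p^ju(x^\circ)/j!\in K_0\gen{x'}$. Since $\theta$ is Lipschitz, \eqref{cauchy} shows that every $v_j$ is Lipschitz, and that $v_j\lesssim r$ for $j\ge1$. Let $c$ be the tuple of all $\rho_l(x^\circ)$ and $c_{\Delta,\alpha}(x^\circ)$ with $|\alpha|\le\deg\Delta$. By regularity, the entries of $rc$ are also Lipschitz elements of $K_0\gen{x'}$.

\emph{Step 3: a finite expansion.} We have $\Delta(x^\circ+r\tau e_p)=\Delta(x^\circ)\sum_jc_{\Delta,je_p}(x^\circ)\tau^j$. So on $W$ we have $u(x^\circ+r\tau e_p)=V(c,\tau)$ for a real Nash germ $V(Y,T)$ at $(\st c,0)$. Write its Taylor series in $T$ as $\sum V_j(Y)T^j$. Then $V_j(c)=v_j$.

By Noetherianity, the germs $V_j$ with $j\ge1$ all lie in the ideal generated by some $V_1,\dots,V_k$. So $(V-V_0)/T$ lies in $(V_1,\dots,V_k,T^n)$ for every $n$. By Krull's intersection theorem it equals $\sum_{j=1}^kV_jH_j$, for Nash germs $H_j(Y,T)$. Therefore
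\[
u=v_0+r\sum_{j=1}^k\frac{v_j}{r}\cdot\frac tr\cdot H_j\Big(\frac{rc}r,\frac tr\Big).
\]
By induction $r$, $\theta$, $v_0,\dots,v_k$ and the entries of $rc$ are tame. Then so is $t=x_p-\theta$, and one application of the rule, with $\delta_0=r$, shows that $u$ is tame.
\end{proof}

\section{Positivity of logarithmic differentials}\label{logdiff}

\begin{defi}
A point $a=(a_0,\dots,a_d)$ is \emph{balanced of dimension $d$} if $L=\R\gen{a}$ has transcendence degree $d$ and $\sum g_i\,\dd a_i=0$ in $\Omega_{L/\R}$ for some positive $g_i\in L$. A function $N\in\NN$ \emph{cuts} at $a$ if $N(a+\delta e_i)$ has the sign of $\delta$, for every $i$ and every $\delta$ in any real closed extension of $L$.
\end{defi}

Thus a balanced point is a generic point of a hypersurface with positive normal. The ratios of the $g_i$ may be infinitesimal. The following is the local form of the main theorem.

\begin{thm}\label{localthm}
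For every balanced point $a$, some $N\in\NN$ cuts at $a$.
\end{thm}

The proof occupies this section and the next, and is by induction on $d$. For $d=0$ take $N(x)=x-a_0$. From now on we fix a balanced point $a$ of dimension $d\ge1$ and assume the theorem in smaller dimensions. We write $L=\R\gen{a}$, $C=C(a)$, $\Omega=\Omega_{L/\R}$ and $\Gamma=\ord L^\times$. Any $d$ of the coordinates of $a$ are independent, because all $g_i$ are nonzero. The induction hypothesis is used only through the next lemma.

\begin{lem}\label{hypothesis}
Let $x$ consist of fewer than $d$ of the coordinates of $a$. If $h\in\R\gen{x}$ is finite and all $\partial_ih$ are finite and nonnegative, then $h\in C$.
\end{lem}

\begin{proof}
Discarding coordinates, we may assume that all $\partial_ih$ are positive. Let $z=\eta h$, where $\eta>0$ is real and $\eta\sum\partial_ih<1$. Then
\[
\sum_i\eta\,\partial_ih\ \dd(x_i-z)+\Big(1-\eta\sum_i\partial_ih\Big)\dd(-z)=0 .
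\]
So $(x,0)-z\one$ is balanced of dimension less than $d$, and some $N$ cuts there. Now apply Lemma \ref{values}(2).
\end{proof}

For $u\ne0$ put $\dlog u=\dd u/u$. Let $\Omega^{\log}$ be the $\OO$-submodule of $\Omega$ generated by these forms.

\begin{lem}\label{logs}\
\begin{enumerate}
\item Let $x$ be an independent tuple in $L$. If $\omega\in\Omega^{\log}$ lies in the span of the $\dd x_i$, then it is an $\OO$-linear combination of forms $\dlog\Delta(x)$ with $\Delta\in\R[X]$.
\item If $\sum\lambda_j\dlog u_j=0$ with $\lambda_j\in\OO$, then $\sum\st(\lambda_j)\ord u_j=0$ in $\Gamma\otimes\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\OO$ act on $\Gamma\otimes\R$ through $\st$. Put $\Log u=(\dlog u,\ord u)$, and for $K\subseteq L$ let $\Lambda(K)$ be the $\OO$-module generated by $\Log K^\times$. We have $\Log(uu')=\Log u+\Log u'$. Omitting zero summands, we also have
\begin{equation}\label{logsum}
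\Log u=\frac{u_1}u\Log u_1+\frac{u_2}u\Log u_2\qquad\text{if }u=u_1+u_2\text{ and }u_1,u_2\lesssim u .
\end{equation}
By Lemma \ref{radicals}, a nonzero $u\in K_0\gen{x}$ equals $\rho_0U(\rho)$, with $\rho_0$ a radical and $U(0)\ne0$. Then $\Log u=\Log\rho_0+\sum_j(\rho_j\partial_jU/U)\Log\rho_j$. So $\Lambda(K_0\gen{x})$ is generated by the elements $\Log\Delta(x)$ with $\Delta\in K_0[X]$.

We claim that an element of $\Lambda(L)$ whose first component lies in the $L$-span of $\dd K$ belongs to $\Lambda(K)$. It suffices to descend from $K_0\gen{z}$ to $K_0$, for a single transcendental $z$. After factoring, an element of $\Lambda(K_0\gen{z})$ is a combination of elements of $\Lambda(K_0)$ and finitely many $\Log((z-\alpha)^2+\beta^2)$ with $\alpha,\beta\in K_0$. Let $\theta$ be the $\alpha$ nearest to $z$. Apply \eqref{logsum} to these sums of squares, and then to $z-\alpha=(z-\theta)+(\theta-\alpha)$. This puts our element in $\lambda\Log(z-\theta)+\Lambda(K_0)$ for some $\lambda\in\OO$. As $\dd z$ is not in the span of $\dd K_0$, we get $\lambda=0$.

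The claim gives (1) for $K=\R\gen{x}$. It gives (2) for $K=\R$, since $\Lambda(\R)=0$.
\end{proof}

Let $\PP\subseteq\Omega^{\log}$ be the set of finite sums $\sum\lambda_j\,\dd T_j/|T_j|$, where $\lambda_j\in\OO$ is nonnegative and $T_j\in C$ is a nonzero infinitesimal. We shall show that $\PP=\Omega^{\log}$. The first step is an approximation.

\begin{lem}\label{approx}
Let $\omega=\sum_{i\in I}\omega_i\,\dd a_i\in\Omega^{\log}$, with $|I|\le d$ and all $\omega_i>0$. Then $\sum_{i\in I}(1+\varepsilon_i)\omega_i\,\dd a_i\in\PP$ for some $\varepsilon_i\in\mm$.
\end{lem}

\begin{proof}
We use induction on $|I|$. If all $\omega_i$ are finite, then $\omega\in\PP$, with $T_i=a_i-\st a_i$. So assume that the largest $\omega_i$ is infinite.

Express $\omega$ as in Lemma \ref{logs}(1), with $x=(a_i)_{i\in I}$, and compare coefficients. Some polynomial $\Delta$ satisfies $\omega_i\lesssim\partial_i\Delta(x)/\Delta(x)$ for some $i$. Taking the $\omega_i$ as weights, we get $r_\omega(\Delta)\lesssim1$. Let $q$ be given by Lemma \ref{divisor}.

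Suppose that all $q_i$ are equal. Take $j$ with $\omega_j$ largest, and the corresponding $t=a_j-\theta$. Then $t\lesssim1/\omega_j$ is a nonzero infinitesimal, and $\partial_it=(1+\varepsilon_i)\omega_i/\omega_j$ is positive and finite. By Lemma \ref{hypothesis} we have $-\theta\in C$, so $t\in C$. The form $\omega_j\,\dd t=\omega_j|t|\cdot\dd t/|t|$ is as required.

Otherwise take any $j$ with $q_j\ne0$. The form $\xi=\omega_j\,\dd t=\sum\xi_i\,\dd a_i$ lies in $\Omega^{\log}$, since $\omega_jt\in\OO$. Let $m$ and $M$ be the least and the greatest of the ratios $\xi_i/\omega_i$. They are finite and $M-m\asymp1$. So
\[
\omega=\frac{\xi-m\omega}{M-m}+\frac{M\omega-\xi}{M-m}
\]
is a sum of two forms in $\Omega^{\log}$ with nonnegative coefficients and smaller supports. Apply the induction hypothesis to both.
\end{proof}

\begin{lem}\label{dense}
Give $L^d$ the maximum norm. Let $M\subseteq L^d$ be an $\OO$-submodule, and let $P\subseteq M$ contain $0$ and be closed under sums and under multiplication by nonnegative elements of $\OO$. Suppose that for every $\omega\in M$ there is $\pi\in P$ with $\|\omega-\pi\|\ll\|\omega\|$. Then $P=M$.
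\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $0\ne\omega\in M$, say with $|\omega_d|=\|\omega\|$. The projection $\pr(\xi)=\xi-(\xi_d/\omega_d)\omega$ at most doubles norms. Put
\[
M'=\{\xi\in M:\xi_d=0,\ \|\xi\|\ll\|\omega\|\},\qquad P'=\{\pr(\pi):\pi\in P,\ \|\pi\|\ll\|\omega\|\}.
\]
These satisfy the hypotheses in $L^{d-1}$, so $P'=M'$. Choose $\pi\in P$ with $\|\omega-\pi\|\ll\|\omega\|$. Then $\pr(\omega-\pi)=\pr(\pi')$ for some $\pi'\in P$ with $\|\pi'\|\ll\|\omega\|$. Hence $\pi+\pi'=(1+\varepsilon)\omega$ with $\varepsilon\in\mm$, and $\omega\in P$.
\end{proof}

\begin{thm}\label{positivity}
$\PP=\Omega^{\log}$.
\end{thm}

\begin{proof}
Identify $\Omega$ with $L^d$ by sending $\sum\omega_i\,\dd a_i$ to $(\omega_i/g_i-\omega_0/g_0)_{i\ge1}$. Let $\omega\in\Omega^{\log}$. By subtracting a multiple of the relation $\sum g_i\,\dd a_i=0$, we may assume that all $\omega_i\ge0$ and that one of them is zero. Then $\|\omega\|\asymp\max_i\omega_i/g_i$. So Lemma \ref{approx} gives $\pi\in\PP$ with $\|\omega-\pi\|\ll\|\omega\|$, and Lemma \ref{dense} applies.
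\end{proof}

\section{Definable equations at balanced points}\label{local}

We keep the notation of the previous section. Given a finite family of nonzero infinitesimals $T_1,\dots,T_k\in C$, put $y_j=T_j$ if $T_j>0$ and $y_j=1/|T_j|$ if $T_j<0$. In both cases $\dlog y_j=\dd T_j/|T_j|$. A \emph{monomial} is an element $y^\gamma$ with $\gamma\in\Q^k$.

Call the family \emph{spanning} if the $\ord y_j$ generate $\Gamma\otimes\R$ as a convex cone. Call $\gamma$ \emph{large} if all its entries exceed $2$. In a spanning family both signs occur, since $\Gamma\neq0$, and every element of $\Gamma$ is the order of $y^\gamma$ for some large $\gamma$. For large $\gamma$ we write
\[
y^\gamma=P_\gamma/Q_\gamma,\qquad P_\gamma=\prod_{T_j>0}T_j^{\gamma_j},\qquad Q_\gamma=\prod_{T_j<0}|T_j|^{\gamma_j}.
\]
Then $P_\gamma\in C$ and $-Q_\gamma\in C$, by Corollary \ref{powers}, Lemma \ref{values}(1) and their duals.

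\begin{lem}\label{monomials}
Let the family be spanning, and let $P=P_{\gamma^1}$ and $Q=Q_{\gamma^1}$ for a large $\gamma^1$ with $P\asymp Q$. For every nonzero $\varepsilon\in\OO$ there are monomials $m^+\asymp m^-\asymp\varepsilon$ such that $P^nm^+\in C$ and $-Q^nm^-\in C$ for all sufficiently large integers $n$.
\end{lem}

\begin{proof}
Take $m^+=y^\gamma$ with $\gamma$ large. Then $P_\gamma\lesssim Q_\gamma$, and $P^n\asymp Q^n\lesssim Q_\gamma$ for large $n$. So Lemma \ref{values}(1) applies to $P^nP_\gamma/Q_\gamma$. Dually, take $m^-=y^{-\gamma'}=Q_{\gamma'}/P_{\gamma'}$ with $\gamma'$ large.
\end{proof}

The next lemma provides coordinates in which the entries of the normal are comparable.

\begin{lem}\label{isotropic}
There is a spanning family such that $\sum_j\lambda_j\dlog y_j=0$, with $\lambda_j>0$ and $\lambda_j\asymp1$ for all $j$.
\end{lem}

\begin{proof}
Choose elements $u_i$ whose orders form a basis of $\Gamma$, and write each form $\pm\dlog u_i$ as an element of $\PP$. By Lemma \ref{logs}(2), the $T_j$ that occur form a spanning family. By Theorem \ref{positivity} again, there are nonzero infinitesimals $R_l\in C$ and positive $\lambda_l\in\OO$ with
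\begin{equation}\label{relation}
\sum_j\dlog y_j+\sum_l\lambda_l\frac{\dd R_l}{|R_l|}=0 .
\end{equation}
Those $R_l$ with $\lambda_l\asymp1$ will be added to the family as they are.

Consider a summand $\lambda\,\dd R/|R|$ with $\lambda$ infinitesimal. By Lemma \ref{monomials} there are monomials $B\asymp P^nR$ and $B'\asymp P^n\lambda$ with $B\in C$ and $\operatorname{sign}(R)B'\in C$. Then $B'R\in C$, by closure under products or its dual. Put $w=B'R/B$, so that $w\asymp\lambda$. For real $\kappa>0$, the element $T=B+\kappa B'R=B(1+\kappa w)$ is a positive infinitesimal in $C$. Differentiating it gives
\[
\lambda\frac{\dd R}{|R|}=\lambda'\dlog T-\lambda'\dlog B-\operatorname{sign}(R)\,\lambda\dlog(B'/B),\qquad\lambda'=\frac{\lambda(1+\kappa w)}{\kappa|w|}.
\]
Here $\lambda'>0$, $\lambda'\asymp1$, and $\st\lambda'\to0$ as $\kappa\to\infty$. Substitute these expressions in \eqref{relation} and add the elements $T$ to the family. For large $\kappa$, the coefficient of each original $\dlog y_j$ stays between $\frac12$ and $2$.
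\end{proof}

\begin{prop}\label{opposite}
There is a nonzero infinitesimal $B$ with $B\in C$ and $-B\in C$.
\end{prop}

\begin{proof}
Take the family of Lemma \ref{isotropic}.

\emph{Step 1: coordinates.} Let $E=\{\gamma\in\Q^k:y^\gamma\asymp1\}$. By Lemma \ref{logs}(2), the positive vector $\st\lambda$ lies in $E\otimes\R$. So $E$ has a basis $\gamma^1,\dots,\gamma^p$ of large vectors such that $\st\lambda=\sum\sigma_j\gamma^j$ with all $\sigma_j>0$. Define infinitesimals $x_j$ by
\[
1+x_j=y^{\gamma^j}/\st(y^{\gamma^j}).
\]
Choose a subtuple $y'$ of $y$ whose orders form a basis of $\Gamma$, and put $K_0=\R\gen{y'}$. The $\gamma^j$ and the unit vectors belonging to $y'$ form a basis of $\Q^k$. Expanding $\lambda$ in this basis, the relation of Lemma \ref{isotropic} becomes
\[
\sum_j\tilde\sigma_j\,\dd x_j=0\quad\text{in }\Omega_{L/K_0},\qquad\text{with }\tilde\sigma_j\in\OO,\ \st\tilde\sigma_j=\sigma_j .
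\]
Since $\OO$ is a valuation ring, there is a subtuple $x'$ of $x$, possibly empty, whose differentials form a basis of the $\OO$-module generated by the $\dd x_j$ in $\Omega_{L/K_0}$. Then $x'$ is independent over $K_0$, and each $x_j$ is a Lipschitz element of $K_0\gen{x'}$.

The element $u=\sum\sigma_jx_j$ is infinitesimal, and by the relation so are its partial derivatives. By Proposition \ref{expansion} it is tame over $(1,x',m)$, for some infinitesimal monomials $m_i$. By \eqref{euler} its linear part vanishes on $1$ and on $x'$. Let $c_i\in\R$ be the entry of the linear part at $m_i$.

\emph{Step 2: a base.} Let $P=P_{\gamma^1}$, $Q=Q_{\gamma^1}$ and $B=P^n$, for a sufficiently large $n$. For every real $\kappa\ge1$, the following elements lie in $C$:
\[
w_0=B,\qquad w'_0=-B(1+x_1)^{-n},\qquad w_j=B(1+\kappa x_j),\qquad w_i^\pm=\pm Bm_i\,e_i^\pm,
\]
where the $e_i^\pm$ are suitable products of rational powers of the $1+x_j$. Indeed $w_0'$ is a positive multiple of $-Q^n$. Next,
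\[
(1+\kappa x_j)Q_{\gamma^j}=\kappa P_{\gamma^j}/\st(y^{\gamma^j})-(\kappa-1)Q_{\gamma^j}\in C,
\]
and $B\lesssim Q_{\gamma^j}$, so Lemma \ref{values}(1) gives $w_j\in C$. The $w_i^\pm$ come from Lemma \ref{monomials} with $\varepsilon=m_i$, because the exponents of two monomials of equal order differ by an element of $E$.

Fix a real $\alpha>0$ with $\alpha n<\sigma_1$. Put $\beta_1=(\sigma_1-\alpha n)/\kappa$ and $\beta_j=\sigma_j/\kappa$ for $j>1$, and fix $\kappa$ so large that $\sum\beta_j<\alpha$. Let the base $b$ be the sum of all the elements $w$ listed above.

\emph{Step 3: cancellation.} The elements $B$, $Bx_j$ and $w_i^+$ are controlled. So is $Bm_i$, which is tame over them. Proposition \ref{calculus}, applied to $(B,Bx,Bm)$, gives
\[
w'_0\equiv-B+nBx_1,\qquad w_i^\pm\equiv\pm Bm_i,\qquad Bu\equiv\sum_ic_iBm_i .
\]
Therefore
\[
\alpha w'_0+\sum_j\beta_jw_j+\Big(\alpha-\sum_j\beta_j\Big)w_0\equiv Bu\equiv\sum_ic_iBm_i .
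\]
Add $\sum_i\big((|c_i|+1-c_i)w_i^++(|c_i|+1)w_i^-\big)$. We obtain a negligible element $b'$ that is a combination of \emph{all} the elements $w$ with positive coefficients. For a large real $M$, the element $b-Mb'\in C$ has all its coefficients at most $-1$. Adding a nonnegative combination of the elements $w$ gives $-B\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
Choose $N^\pm\in\NN$ with $N^\pm(a)=\pm B$, and let $N=N^++N^-$. Then $N$ is monotone and $N(a)=0$. Suppose that $N(a+\delta e_i)=0$ for some $\delta\ne0$. By model completeness we may take $\delta\in L$.

Let $a'$ consist of the other $d$ coordinates. Then $a_i=\varphi(a')$ and $\delta=\psi(a')$ for semialgebraic functions $\varphi$ and $\psi$. As $a'$ is independent, it lies in an open cell on which $\varphi$ and $\psi$ are continuous, $\psi\ne0$, and $N$ vanishes on the graphs of $\varphi$ and $\varphi+\psi$. So $N$ vanishes on the connected open band between these graphs. There $N^+=-N^-$ is both monotone and antitone, and hence equal to a real constant. By continuity $B=N^+(a)$ is real, a contradiction.
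\end{proof}

\section{Proof of Functional Completeness}\label{proof}

We pass from points to sets by separating pairs of types, as is done in work on the Pierce--Birkhoff problem \cite{Madden}. The induction below follows the usual proof of Farkas' lemma by deletion and contraction.

\begin{lem}\label{separation}
Let $a$ and $b$ be points of the same length, and let $I$ and $J$ be disjoint sets of indices such that $a_I$ and $b_I$ have the same type. Suppose that no real closed field contains points $a'$ and $b'$, of the types of $a$ and $b$, with $a'_I=b'_I$ and $a'_J\le b'_J$. Then there are $N\in\NN$ and signs $s_i\in\{1,-1\}$, for $i\in I$, such that the function
\[
F(x)=N\big((s_ix_i)_{i\in I},x_J\big)
\]
satisfies $F(a)\ge0\ge F(b)$, with at least one inequality strict.
\end{lem}

\begin{proof}
We use induction on $|J|$. By amalgamation we may assume that $a$ and $b$ lie in one field and that $a_I=b_I$. In particular $J\ne\emptyset$. Let $K=\R\gen{a_I}$ and pick $k\in J$.

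Suppose that $a_k$ and $b_k$ have different types over $K$. Then they are distinct and some $c\in K$ lies weakly between them. If $a_k\le c\le b_k$, then $a'_k\le b'_k$ follows from $a'_I=b'_I$, so we may remove $k$ from $J$. If $a_k\ge c\ge b_k$, take a minimal $I'\subseteq I$ with $c\in\R\gen{a_{I'}}$. Then $a_{I'}$ is independent and all $\partial_ic$ are nonzero. With $s_i=-\operatorname{sign}\partial_ic$, the point $((s_ia_i)_{i\in I'},c)$ is balanced. Let $N$ cut at it, and put $F(x)=N((s_ix_i)_{i\in I'},x_k)$. Then $F(a)$ and $F(b)$ have the signs of $a_k-c$ and $b_k-c$, as required.

Now suppose that $a_k$ and $b_k$ have the same type over $K$. The induction hypothesis for $I\cup\{k\}$ and $J\setminus\{k\}$ gives a function $F$. If $s_k=1$, we are done. If $s_k=-1$, then $F$ excludes all pairs with $a'_I=b'_I$, $a'_{J\setminus\{k\}}\le b'_{J\setminus\{k\}}$ and $a'_k\ge b'_k$, since these would have $F(a')\le F(b')$. The pairs with $a'_k\le b'_k$ are excluded by assumption. So again we may remove $k$ from $J$.
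\end{proof}

\begin{prop}\label{upsets}
Let $U$ be a semialgebraic, upward closed subset of a compact box. Then, within the box, $U$ is a finite union of finite intersections of sets $\{N\ge0\}$ and $\{N>0\}$ with $N\in\NN$.
\end{prop}

\begin{proof}
Let $a\in U$ and $b\notin U$ be points of the box. No realizations of their types satisfy $a'\le b'$. By Lemma \ref{separation} with $I=\emptyset$, one of the stated sets contains $a$ and not $b$. By compactness of the space of types, a finite intersection of such sets contains $a$ and lies in $U$. By compactness again, finitely many of these intersections cover $U$.
\end{proof}

It remains to return from $\R$ to $[0,1]$.

\begin{lem}\label{scaling}
Let $S\in\Sh$ and $0<\varepsilon<\frac12$. For all sufficiently small $\eta>0$, the function $S^\eta$ agrees on $[\varepsilon,1-\varepsilon]^n$ with a term with constants.
\end{lem}

\begin{proof}
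We use induction on $S$. The basic functions are covered by Lemma \ref{constants}(1) and the connective $\boxplus$. The value $S^\eta(x)$ lies between $\min x+\eta S(0)$ and $\max x+\eta S(0)$. So for small $\eta$ it lies in $[\varepsilon/2,1-\varepsilon/2]$, which handles composition. For a least fixed point use $\mu Z.\,l\vee(u\wedge t)$, where $t$ is the term for the body. All fixed points, on either side of the translation, lie in $[\varepsilon,1-\varepsilon]$, where $t$ is correct. Greatest fixed points are dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Terms denote monotone functions, and their semantics is first-order definable from their constants. For the converse, let $f$ be monotone and semialgebraic. For an upward closed subset $U$ of $[0,1]^n\times[-1,0]$, put
\[
f_U(x)=\sup\big(\{0\}\cup\{y\in[0,1]:(x,-y)\in U\}\big).
\]
The map $U\mapsto f_U$ turns finite unions and intersections into maxima and minima. Also $f=f_U$ for $U=\{(x,-y):y\le f(x)\}$. By Proposition \ref{upsets}, it suffices to treat $U=\{N\ge0\}$ and $U=\{N>0\}$, where $N=\kappa S(\,\cdot\,,0)$.

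Let $o=(3+2y)/8$ and $0<\eta\le\frac18$. The functions $o$, $o+\eta x_i$ and $o-\eta y$ are affine in $(x,y)$, have nonnegative coefficients, and take values in $[\frac14,\frac34]$. Moreover
\[
S^\eta(o\one+\eta x,\ o-\eta y,\ o)=o+\eta S(x,-y,0).
\]
So for small $\eta$, Lemmas \ref{constants}(1) and \ref{scaling} give a term with constants for
\[
\Phi(x,y)=\trunc\big(y+4\eta S(x,-y,0)\big).
\]
We have $\Phi(x,y)\ge y$ if and only if $y=0$ or $N(x,-y)\ge0$. We have $\Phi(x,y)\le y$ if and only if $y=1$ or $N(x,-y)\le0$. By the Knaster--Tarski theorem,
\[
f_{\{N\ge0\}}(x)=\nu Y.\Phi(x,Y),\qquad f_{\{N>0\}}(x)=\mu Y.\Phi(x,Y).
\]

Thus $f$ is denoted by a term with constants. Suppose that $f$ is semialgebraic over $\Q$. The set of values of the constants for which this term denotes $f$ is then nonempty and semialgebraic over $\Q$. So it contains a tuple of algebraic numbers, and Lemma \ref{constants}(2) removes them.
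\end{proof}

\section{Necessity of the new connective}\label{lower}

We prove Theorem \ref{necessary} by showing that, near most points of the diagonal, a term of $\plprod$ is piecewise linear to first order.

Let $\gamma$ be a Nash curve from an open interval to $(0,1)^n$, with all $\gamma_i'>0$. Call a term $t$ \emph{simple at $s$} if there are an open box $W\ni\gamma(s)$ and finitely many Nash functions on $W$, called \emph{pieces}, such that:
\begin{enumerate}
\item at each point of $W$, the value of $t$ is the value of some piece;
\item $\varphi\circ\gamma=t\circ\gamma$ near $s$, for every piece $\varphi$;
\item each partial derivative of each piece is either positive on $W$ or identically zero.
\end{enumerate}
The set of such $s$ is open.

\begin{lem}\label{simple}
For every term $t$ of $\plprod$ with constants and every such $\gamma$, the term $t$ is simple at a dense set of parameters.
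\end{lem}

\begin{proof}
We use induction on $t$, passing freely to subintervals. Variables and constants are immediate. For $t_1\wedge t_2$ and $t_1\vee t_2$, we may assume that $t_1\circ\gamma$ and $t_2\circ\gamma$ are equal or strictly ordered. In the first case take the pieces of both terms. In the second take the pieces of the selected term, on a smaller box.

For $t_1\cdot t_2$ we may assume that each $t_i\circ\gamma$ is positive or identically zero. In the latter case the pieces of $t_i$ vanish, by (2) and (3). So products of pieces satisfy (3) on a small box. The coproduct is dual.

Let $t=\mu Z.u(x,Z)$. We may assume that $\zeta=t\circ\gamma$ is Nash, and either constant or of positive derivative. By monotonicity, the values of $t$ near $\gamma(s)$ lie between $\zeta(s-\varepsilon)$ and $\zeta(s+\varepsilon)$. So $t$ is continuous at $\gamma(s)$, and it is locally constant there if $\zeta$ is constant.

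If $\zeta'>0$, choose $s$ at which $u$ is simple along $(\gamma,\zeta)$. Let $x$ be near $\gamma(s)$. For $z<t(x)$ we have $z<u(x,z)\le t(x)$. One piece $\varphi$ of $u$ gives $u(x,z)$ along a sequence $z\uparrow t(x)$. This piece satisfies $\varphi(x,t(x))=t(x)$ and is not the function $z$. By (2) it cannot depend on $z$ alone. Differentiating $\varphi(\gamma,\zeta)=\zeta$ and using (3) gives $\partial_z\varphi<1$ at $(\gamma(s),\zeta(s))$. So near that point the equation $\varphi(x,z)=z$ has a unique solution $z=\psi(x)$, which is Nash, and $\partial_i\psi=\partial_i\varphi/(1-\partial_z\varphi)$. These functions $\psi$ are pieces for $t$. Greatest fixed points are dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Suppose that such a term denotes $\boxplus$, and apply Lemma \ref{simple} to $\gamma(s)=s\one$. We have $\boxplus(s\one+\varepsilon v)=s+\varepsilon\boxplus(v)$ for $\varepsilon>0$. Letting $\varepsilon\to0$, we see that for each $v\in\R^4$ there is a piece $\varphi$ with $\boxplus(v)=\nabla\varphi(s\one)\cdot v$. By \eqref{harmonic}, the graph of $\alpha\beta/(\alpha+\beta)$ over $\alpha,\beta>0$ would then lie in finitely many planes, which is false.
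\end{proof}

By Lemma \ref{sum}, the theorem also covers the connectives of \cite{MioThesis} and \cite{MS}.

\section{Probabilities of monadic second-order properties}\label{trees}

\begin{defi}
Let $\Sigma$ be a finite alphabet. A \emph{branching process} is a PLTS over the labels $\Sigma\cup\{\mathsf l,\mathsf r\}$ in which each state has exactly one $\mathsf l$-transition, exactly one $\mathsf r$-transition, and an $a$-transition for exactly one $a\in\Sigma$, its \emph{color}. Place a state $p$ at the root of the infinite binary tree, and at each node draw the states of the two children independently, according to the two transitions. The colors give a probability measure $\mathbb P_p$ on the set $\mathcal T$ of $\Sigma$-labeled trees.
\end{defi}

\begin{thm}\label{mso}
For every \textnormal{MSO} sentence $\varphi$ about $\Sigma$-labeled binary trees there is a closed formula $F$ of $\plgame$ such that $\sem{F}(p)=\mathbb P_p\{t:t\models\varphi\}$, for every state $p$ of every branching process.
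\end{thm}

The iteration scheme in the proof is a variant of the one in \cite{NPS}. Theorem \ref{main} is what turns its steps into formulas.

\begin{proof}
We consider maps from $\mathcal T$ to finite lattices. An operator $h$ on such maps is \emph{local} if $h(Z)(t)=h_a(Z(t_{\mathsf l}),Z(t_{\mathsf r}))$, where $a$ is the root label of $t$, the trees $t_{\mathsf l}$ and $t_{\mathsf r}$ are its two subtrees, and each $h_a$ is monotone. By \cite{Rabin,AN}, there are a finite set $Q$, an element $q\in Q$ and a local operator $\delta$ such that $t\models\varphi$ if and only if $q$ belongs to the value at $t$ of $\sigma_kX_k\ldots\sigma_1X_1.\,\delta(X_k,\dots,X_1)$. Here $\sigma_i\in\{\mu,\nu\}$ and $X_i\colon\mathcal T\to2^Q$.

Fix a process. Call a set null if it is null for every $\mathbb P_p$. The trees having a subtree in a given null set form a null set. The value at $t$ of a fixed-point expression in local operators depends only on the values of its arguments at subtrees of $t$. We may therefore read all equations and inequalities modulo null sets.

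The \emph{law} of a measurable $Z\colon\mathcal T\to D$ is the tuple of functions $p\mapsto\mathbb P_p(Z\in U)$, for $U\subseteq D$ upward closed. Call an operation \emph{expressible} if its effect on laws is given by a tuple of formulas that does not depend on the process. Composition with a monotone map of finite lattices is clearly expressible. We need two further facts.

\emph{(a) Local operators are expressible.} The probability that $h_a(z,z')\in U$, for independent $z$ and $z'$, is a polynomial with integer coefficients in the two laws. It is monotone on the set of pairs of laws, because the sections of $h_a^{-1}(U)$ are upward closed. Extend it to the whole cube by taking its supremum over the pairs of laws below a given point, with $\sup\emptyset=0$. By Theorem \ref{main}, this extension is denoted by a term $f_{a,U}$. The required formula is $\bigvee_a\big(\gen{a}1\wedge f_{a,U}((\gen{\mathsf l}Y_V)_V,(\gen{\mathsf r}Y_V)_V)\big)$.

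\emph{(b) Decreasing iterations are expressible.} Let $\Psi$ be expressed by formulas $G$ on a class of maps that is closed under $\Psi$ and under countable decreasing limits, and suppose $\Psi(Z)\le Z$ on this class. Iterate $\Psi$ transfinitely from $Z$. The laws decrease and have countably many real coordinates, so the iteration stabilizes at a countable stage. The law of the limit is $\nu Y'.(Y\wedge G(Y'))$, where $Y$ is the law of $Z$. This simultaneous fixed point reduces to formulas by Beki\'c's principle \cite{AN}.

We now prove the following by induction on $k$. Let $h$ and $\delta$ be local, and put
\[
\Theta(Z)=\sigma_kX_k\ldots\sigma_1X_1.\,\delta(Z,X_k,\dots,X_1).
\]
\emph{On measurable $Z$ with $Z=h(Z)$, the operation $Z\mapsto(Z,\Theta(Z))$ preserves measurability and is expressible.} The theorem is the case in which $Z$ takes values in a one-element lattice.

For $k=0$ apply (a) to $(h,\delta)$. Let $k\geq1$. By duality assume $\sigma_k=\nu$, and write $\Theta(Z)=\nu X.\Theta'(X)$ and $\bar\delta(X)=\delta(Z,X,\dots,X)$. Let $\mathcal C$ be the class of all $X$ with
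\[
\Theta(Z)\le X,\qquad\Theta'(X)\le X,\qquad\bar\delta(X)\le X .
\]
It contains the top element and is closed under countable decreasing limits. We claim that it is closed under $\Theta'$ and $\bar\delta$. Both maps fix $\Theta(Z)$, so only two inequalities need checking. Let $X\in\mathcal C$. If $Y=\Theta'(X)$, then $\bar\delta(Y)\le\delta(Z,X,Y,\dots,Y)=Y$. If $Y=\Theta'(\bar\delta(X))$, then $Y\le X$, and so $Y=\delta(Z,\bar\delta(X),Y,\dots,Y)\le\bar\delta(X)$.

For measurable $X\in\mathcal C$, iterate the local operator $(h,\bar\delta)$ from $(Z,X)$. By (a) and (b) this is an expressible operation. Its result is a fixed point $(Z,R(X))$ of that operator, with $R(X)\in\mathcal C$ and $R(X)\le X$. The induction hypothesis applies to this pair. So $(Z,X)\mapsto(Z,\Theta'(R(X)))$ is expressible.

Iterate this operation from the top element, using (b). The limit satisfies $X=\Theta'(R(X))\le R(X)\le X$. Hence $X=\Theta'(X)$, and so $X\le\Theta(Z)$. Since $X\in\mathcal C$, we get $X=\Theta(Z)$.
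\end{proof}

\section{Conclusions and Future Work}\label{conclusions}

Three ways of combining games have appeared: winning both of two independent games, winning at least one of them, and choosing among four games by a simultaneous move. Together with least and greatest fixed points they generate every monotone connective that is first-order definable over the reals. Further connectives of this kind may make a probabilistic $\mu$-calculus more succinct than $\plgame$, but they cannot make it more expressive.

Several questions are not settled here. Our proof uses compactness and gives no useful bound on the size of terms. We do not know whether the value of an $m\times m$ game has a term of size polynomial in $m$. Theorem \ref{necessary} separates $\plprod$ from $\plgame$ for formulas with free variables. It does not separate their closed formulas, nor does it show that $\boxplus$ is needed in Theorem \ref{mso}. Finally, Theorem \ref{mso} is an inclusion. An exact description of the properties definable in $\plgame$, in the manner of Janin and Walukiewicz \cite{JW}, remains to be found.

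\end{document}
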